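# Sharp concentration for Coulomb gases in every Wasserstein distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chafaï, Hardy and Maïda proved that the empirical measure of a Coulomb gas in $\mathbb R^d$ concentrates around the equilibrium measure in the distance $W_1$. For potentials with a regular connected droplet, we prove concentration in all the distances $W_p$, $1\le p\le\infty$, with constants independent of $p$. Above an explicit threshold, the tail is $\exp(-c\beta N^{1+2/\max(p,2)}r^2)$, and we prove a matching lower bound. For fixed $\beta$ the threshold is also optimal: it is $N^{-1/d}$, except for $(d,p)=(2,\infty)$, where it is $\sqrt{\log N/N}$. We also prove a $W_2$ Coulomb transport inequality.

## 1. Introduction

Let $d\ge2$ and $N\ge 2$. Put $g(x)=-\log|x|$ if $d=2$ and $g(x)=|x|^{2-d}$ if $d\ge3$, so that $-\Delta g=c_d\delta_0$. Write $U^\mu=g*\mu$. The Coulomb gas is the probability measure
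$$d\mathbb P\propto\exp\Big(-\frac\beta2\Big[\sum_{i\ne j}g(x_i-x_j)+N\sum_iV(x_i)\Big]\Big)dx_1\cdots dx_N ,$$
and $\hat\mu_N=\frac1N\sum_i\delta_{x_i}$ is its empirical measure. The equilibrium measure $\mu_V$ is the probability measure minimizing
$$\mathcal E_V(\mu)=\iint\big(g(x-y)+\tfrac12V(x)+\tfrac12V(y)\big)\,d\mu(x)\,d\mu(y).$$
Its support $\Sigma$, the droplet, is compact. Let $\zeta_V=U^{\mu_V}+V/2-c_V$, where the constant is chosen so that $\zeta_V\ge0$, with equality on $\Sigma$ (see Section 2). We use the following hypotheses.

* **(A1)** $V\in C^2(\mathbb R^d)$ and $\liminf_{|x|\to\infty}V(x)/|x|^2>0$.
* **(A2)** $\Sigma$ is the closure of a connected Lipschitz domain, the density of $\mu_V$ is bounded below on $\Sigma$ by a positive constant, and $\zeta_V\ge c\,\mathrm{dist}(\cdot,\Sigma)^2$.
* **(A3)** The Hessian of $V$ is bounded. This is used only for lower bounds.

Hypothesis (A2) is a standard nondegeneracy condition (compare [Th]), together with connectedness. It holds for every radial, uniformly convex $C^2$ potential: then $\Sigma$ is a ball, outside which the radial second derivative of $\zeta_V$ is at least $c>0$. In particular $V=|x|^2$ satisfies (A1)–(A3) in every dimension. For $d=\beta=2$ this is the Ginibre ensemble.

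Unless stated otherwise, the constants $c,C>0$ depend only on $d$ and $V$, and never on $N$, $\beta$ or $p$.

### Previous results

Assume (A1) and a growth condition on $\Delta V$. The main theorem of Chafaï, Hardy and Maïda [CHM, Theorem 1.5] gives, for fixed $\beta$,
$$\mathbb P(W_1(\hat\mu_N,\mu_V)\ge r)\le e^{-c_\beta N^2r^2}$$
for $r\ge C_\beta\sqrt{\log N/N}$ if $d=2$, and for $r\ge C_\beta N^{-1/d}$ if $d\ge3$. For $W_2$ they state a bound $2e^{-cN^{3/2}r^2}$, and they ask for a $W_2$ version of their transport inequality [CHM, §1.5.1]. The best later results that I know of are the following.

* **$p=1$.** The planar logarithm can be removed with the free energy expansion of Sandier and Serfaty [SS], as noted in [BDG]. Padilla-Garza [PG] proved bounded Lipschitz concentration at scale $N^{-1/d}$ around the thermal equilibrium measure. García-Zelada [GZ] treated compact manifolds.
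* **$p=2$.** The bound $\mathbb EW_2\le CN^{-1/2}$ is due to Prod'homme [Pr] for the Ginibre ensemble. García Arias [GA] extended it to $d=\beta=2$ with analytic potentials and convex droplets. Huesmann and Leblé [HL] relate Coulomb energy and $W_2$ for stationary processes.
* **$p>2$.** Jalowy [Ja] proved nearly optimal rates for the circular law. Butez, Dallaporta and García-Zelada [BDG] obtained the optimal expected cost for finite $p$ under a moment hypothesis. They verify it for the infinite Ginibre process, and note that it is not available for general $\beta$.
* **Outliers.** Ameur [Am] and Thoma [Th] bounded $\max_i\mathrm{dist}(x_i,\Sigma)$ from above, and Thoma asks for lower bounds. These are known in determinantal cases, starting with Rider [Ri].

There are also local laws in the bulk [AS], a Poincaré inequality for the Ginibre ensemble [Ch], and logarithmic Sobolev inequalities at the diffusive temperature scale [Ro].

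### New results

For $1\le p\le\infty$ put
$$\alpha_p=1+\frac2{\max(p,2)},\qquad \varepsilon_p=N^{-1/d}+\sqrt{\frac{\min(p,\log N)}{\beta N}} .$$

**Theorem 1.** *Assume (A1), (A2) and $\beta N\ge1$. For every $t\ge0$, with probability at least $1-e^{-t}$,*
$$W_p(\hat\mu_N,\mu_V)\le C\Big(\varepsilon_p+\sqrt{\frac t{\beta N^{\alpha_p}}}\Big)\quad\text{for all }p\in[1,\infty]\text{ simultaneously.}$$
*In particular,*
$$\mathbb P\big(W_p(\hat\mu_N,\mu_V)\ge r\big)\le e^{-c\beta N^{\alpha_p}r^2}\qquad\text{for }r\ge C\varepsilon_p .$$
*For $p=1$, hypothesis (A2) is not needed.*

**Theorem 2.** *Assume (A1)–(A3) and $\beta N\ge 1$.*

*(a) For every configuration and every $p$, $W_p(\hat\mu_N,\mu_V)\ge cN^{-1/d}$.*

*(b) For all $p\in[1,\infty]$ and $r\ge\varepsilon_p$, $\ \mathbb P(W_p(\hat\mu_N,\mu_V)\ge r)\ge e^{-C\beta N^{\alpha_p}r^2}$.*

*(c) If $d=2$ and $\beta>0$ is fixed, there is $c_\beta>0$ such that, with probability tending to one,*
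$$W_\infty(\hat\mu_N,\mu_V)\ge\max_i\mathrm{dist}(x_i,\Sigma)\ge c_\beta\sqrt{\log N/N}.$$

**Theorem 3.** *Under (A1) and (A2), every probability measure $\mu$ on $\mathbb R^d$ satisfies*
$$W_2(\mu,\mu_V)^2\le C\big(\mathcal E_V(\mu)-\mathcal E_V(\mu_V)\big).$$

Thus, for every fixed $\beta$, $d$ and $p$, both the typical size of $W_p$ and the logarithm of its upper tail are determined up to constants. The main novelty is the range $p>2$. There, to my knowledge, the optimal rate was not known for general $\beta$, and the sharp tail was not known even for the Ginibre ensemble. Theorem 2(c) answers Thoma's question in the plane at fixed $\beta$, and Theorem 3 answers the question of [CHM], both for the potentials considered here. The case $p=1$ is essentially known, and is included for comparison.

Connectedness cannot be dropped. If $\Sigma$ has two components, transferring a small mass $m$ between them costs energy $O(m^2)$ but gives $W_2^2\ge cm$. Moreover, particle numbers are integers, so $W_p(\hat\mu_N,\mu_V)\ge cN^{-1/p}$ for infinitely many $N$. I do not claim that the threshold $\varepsilon_p$ is optimal when $\beta\to0$ or $p\to\infty$ with $N$.

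### Method

The total energy is too coarse to control $W_p$ for $p>2$. Instead we relax the configuration greedily, one particle at a time, performing first the moves that gain the most energy. This assigns a length $\ell_i$ to each particle. Sections 3–5 prove a deterministic bound on $W_p$ by $\|\ell\|_p$. Section 6 controls the lengths by showing that moving any $k$ particles is unlikely to gain much energy.

Several ingredients have precedents. Comparisons of $W_p$ with negative Sobolev norms are due to Peyre [Pe], Ledoux [Le] and, for $p=\infty$, Sodin and Tsirelson [ST]. Testing minimality with one-particle moves and the maximum principle goes back to an argument of Lieb (see [RS]), and is related to the averaging method of [Th]. The use of Lagrange interpolation in Section 7 is inspired by [Am].

## 2. Preliminaries

We assume (A1) throughout. Balls are closed, and $B_r=B(0,r)$. We use $W_p$ for any two positive measures of equal mass, without normalizing them.

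Let $\eta_r$ be the uniform probability density on $B_r$, and let $g_r=g*\eta_r$. The function $g-g_r$ is nonnegative, vanishes outside $B_r$, is at least $cr^{2-d}$ on $B_{r/2}$, tends to $\infty$ at $0$, and has integral $Cr^2$. Since $h*\eta_r-h=c_d^{-1}(g-g_r)*\Delta h$, a continuous function $h$ satisfies
$$|h*\eta_r(x)-h(x)|\le Cr^2\|\Delta h\|_{L^\infty(B(x,r))}.\tag{2.1}$$
If $h\ge0$, then $h*\eta_r(y)\le2^d\,h*\eta_{2r}(x)$ for $y\in B(x,r)$. Hence
$$h\ge0,\ h(x)=0\quad\Longrightarrow\quad h\le Cr^2\|\Delta h\|_{\infty}\ \text{ on }B(x,r).\tag{2.2}$$
Put $\omega_r=g_r(0)-g_r$. For $r\ge1$, direct computation gives
$$0\le\omega_r(x)\le C+\log(1+|x|/r),\qquad \omega_r(x)=\log(1+|x|/r)+O(1)\ \text{ if }d=2.\tag{2.3}$$

By Frostman's theorem [Se, Theorem 2.1] and lower semicontinuity, $c_V$ can be chosen so that $\zeta_V\ge0$ almost everywhere and $\zeta_V\le0$ on $\Sigma$. For $x\in\Sigma$ and $r\le1$ it follows that
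$$0\le\zeta_V*\eta_r(x)-\zeta_V(x)\le Cr^2-cr^{2-d}\mu_V(B(x,r/2)).$$
So $\mu_V$ has a bounded density. Therefore $\zeta_V$ is continuous, nonnegative, and zero on $\Sigma$.

Let $\sigma$ be a bounded, compactly supported function with integral zero. Then $\nabla U^\sigma\in L^2$, and
$$\int f\,d\sigma=c_d^{-1}\int\nabla f\cdot\nabla U^\sigma\tag{2.4}$$
if $f$ is Lipschitz and constant outside a compact set, or if $f$ is the potential of another such function.

Finally, let $m,m'\ge 0$ be bounded, compactly supported densities of equal mass, with $m'$ supported in $B_R$. The argument of [CHM, Theorem 1.1] gives
$$W_1(m,m')\le CR^{d/2}\|\nabla U^{m-m'}\|_2+4\int(|x|-R)_+\,dm.\tag{2.5}$$
Indeed, let $f$ be 1-Lipschitz with $f(0)=0$, and let $\chi=\min(1,(2-|x|/R)_+)$. Apply (2.4) to $\chi f$, which is 3-Lipschitz and supported in $B_{2R}$. The remainder $f-\chi f$ is 4-Lipschitz and vanishes on $B_R$.

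## 3. From the electric field to $W_p$

**Proposition 4.** *Assume (A2). Let $\mu$ be a bounded, compactly supported probability density, and let $2\le p<\infty$. Then, with $C$ independent of $p$,*
$$W_p(\mu,\mu_V)\le C\|\nabla U^{\mu-\mu_V}\|_{L^p(\mathbb R^d)}+C\|\mathrm{dist}(\cdot,\Sigma)\|_{L^p(\mu)} .$$

*Proof.* Put $F=\nabla U^{\mu-\mu_V}$ and $q=p/(p-1)\in(1,2]$.

*Step 1: folding $\mu$ into $\Sigma$.* Near a boundary point, in suitable coordinates, $\Sigma=\{x_d\le h(x')\}$ with $h$ Lipschitz. On a small neighbourhood of that point define
$$R(x',x_d)=\big(x',\min(x_d,2h(x')-x_d)\big).$$
This map is Lipschitz, takes values in $\Sigma$, and fixes the points of $\Sigma$. Outside $\Sigma$ it is injective and preserves volume. Also $|R(x)-x|\le C\,\mathrm{dist}(x,\Sigma)$.

Choose finitely many such maps $R_l$, and smooth $\chi_l\ge0$ compactly supported in their domains, with $\sum\chi_l\le1$ everywhere and $\sum\chi_l=1$ near $\partial\Sigma$. For a function $\phi$ on $\Sigma$ with Lebesgue mean $\bar\phi$, set
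$$E\phi=\phi\ \text{ on }\Sigma,\qquad E\phi=\bar\phi+\sum_l\chi_l\,(\phi\circ R_l-\bar\phi)\ \text{ outside }\Sigma .$$
The operator $E$ is a Markov kernel from $\mathbb R^d$ to $\Sigma$ that moves $x$ by at most $C\,\mathrm{dist}(x,\Sigma)$. So the probability measure $\mu'=\mu E$ on $\Sigma$ satisfies
$$W_p(\mu,\mu')\le C\|\mathrm{dist}(\cdot,\Sigma)\|_{L^p(\mu)}.$$

If $\phi$ is Lipschitz, then $E\phi$ is Lipschitz and constant outside a compact set. The Poincaré inequality on $\Sigma$, whose constant is bounded for $q\in[1,2]$, gives $\|\nabla E\phi\|_q\le C\|\nabla\phi\|_{L^q(\Sigma)}$. By (2.4),
$$\int\phi\,d(\mu'-\mu_V)=\int E\phi\,d(\mu-\mu_V)\le C\|F\|_p\|\nabla\phi\|_{L^q(\Sigma)}.\tag{3.1}$$
It remains to show that $W_p(\mu',\mu_V)\le C\|F\|_p$.

*Step 2: a doubling estimate.* Let $d_\Sigma$ be the geodesic distance in $\Sigma$. By (A2), $|x-y|\le d_\Sigma(x,y)\le C|x-y|$, and a $d_\Sigma$-ball of radius $r$, with $r$ at most the diameter, has volume at least $cr^d$. Put $\tau=7/6$. For $\psi\in C(\Sigma)$ and $t\in[1,\tau]$ define
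$$\phi_t(x)=\min_{y\in\Sigma}\big\{\psi(y)+(d_\Sigma(x,y)/t)^p\big\}.$$
Then $\phi_\tau\le\phi_t\le\phi_1\le\psi$. We claim that
$$\int_\Sigma(\phi_1-\phi_\tau)\,dx\le C\int_\Sigma(\psi-\phi_1)\,dx.\tag{3.2}$$

Suppose that $a=\phi_1(x)-\phi_\tau(x)>0$. Let $y$ be a minimizer for $\phi_\tau(x)$, and let $D=d_\Sigma(x,y)$, which is positive. Let $z\in\Sigma$ be within $d_\Sigma$-distance $D/10$ of a geodesic midpoint of $x$ and $y$. Then
$$\psi(z)\ge\phi_1(x)-(3D/5)^p=a+\psi(y)+(6D/7)^p-(3D/5)^p,$$
while $\phi_1(z)\le\psi(y)+(3D/5)^p$. Since $2(7/10)^p\le1$, we get $\psi(z)-\phi_1(z)\ge a$.

These points $z$ fill a fixed fraction of the Euclidean ball $B(x,D)$. The weak $(1,1)$ maximal inequality, applied to the indicator of $\{\psi-\phi_1>s\}$, therefore gives
$$|\{\phi_1-\phi_\tau>s\}|\le C\,|\{\psi-\phi_1>s\}|\qquad(s>0).$$
Integrating in $s$ proves (3.2).

*Step 3: duality.* The function $(t,x)\mapsto\phi_t(x)$ is Lipschitz. At an interior point of differentiability, with a minimizer at distance $D$ from $x$, we have
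$$-\partial_t\phi_t=pD^pt^{-p-1},\qquad|\nabla\phi_t|\le pD^{p-1}t^{-p}.$$
As $p^{q-1}\le2$ and $t\ge1$, this gives $|\nabla\phi_t|^q\le-2\partial_t\phi_t$ almost everywhere. Integrate over $[1,\tau]\times\Sigma$, and use (3.2) and the lower bound on the density. We find $t\in[1,\tau]$ such that
$$c\|\nabla\phi_t\|_{L^q(\Sigma)}^q\le\int(\psi-\phi_1)\,d\mu_V\le\int(\psi-\phi_t)\,d\mu_V .$$
By (3.1) and the elementary inequality $Ab-cb^q\le c^{1-p}A^p$ for $A,b\ge0$,
$$\int\phi_\tau\,d\mu'-\int\psi\,d\mu_V\le C\|F\|_p\|\nabla\phi_t\|_q-c\|\nabla\phi_t\|_q^q\le(C\|F\|_p)^p .$$
By Kantorovich duality, the supremum over $\psi$ of the left side is at least $(W_p(\mu',\mu_V)/\tau)^p$. ∎

*Proof of Theorem 3.* If $\mu$ is a bounded, compactly supported density, expanding the energy and using (2.4) gives
$$\mathcal E_V(\mu)-\mathcal E_V(\mu_V)=c_d^{-1}\|\nabla U^{\mu-\mu_V}\|_2^2+2\int\zeta_V\,d\mu .$$
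The result then follows from (A2) and Proposition 4 with $p=2$.

For the general case we use twice that $W_2$ is weakly lower semicontinuous. If $\mu$ has compact support, then $\limsup_{r\to0}\mathcal E_V(\mu*\eta_r)\le\mathcal E_V(\mu)$, because $g$ is superharmonic and $V$ is continuous. If $\mu$ is arbitrary, the energies of its normalized restrictions to $B_R$ tend to $\mathcal E_V(\mu)$ by monotone convergence, since the integrand is bounded below. ∎

## 4. Stable configurations

From now on we dilate space by $L=N^{1/d}$. Put
$$S=L\Sigma,\qquad\zeta(x)=L^2\zeta_V(x/L),\qquad Q(x)=\tfrac12L^2V(x/L),\qquad\theta=\beta N/L^2 .$$
Let $\nu$ be the measure whose density at $x$ is that of $\mu_V$ at $x/L$. It has mass $N$, support $S$, and density at most $C$. The dilated configuration $X=(x_1,\dots,x_N)$ has law proportional to $e^{-\theta H(X)}dX$, where
$$H(X)=\sum_{i<j}g(x_i-x_j)+\sum_iQ(x_i),\qquad Q=\zeta-U^\nu+\text{const}.$$
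The function $H$ is continuous with values in $(-\infty,\infty]$, and tends to $\infty$ at infinity. We only consider configurations of distinct points. With $\mu_X=\sum_i\delta_{x_i}$,
$$W_p(\mu_X,\nu)=LN^{1/p}\,W_p(\hat\mu_N,\mu_V).\tag{4.1}$$
Both terms on the right in Proposition 4 scale by the same factor. So that proposition holds for $(\nu,S)$ and densities of mass $N$, with the same constant.

Under (A2) let $K=S$. Otherwise let $K=B_{C_0L}$ with $C_0$ large. In both cases $S\subset K\subset B_{CL}$, and $\rho=\mathrm{dist}(\cdot,K)$ satisfies $\zeta\ge c\rho^2$. Since $\beta N\ge1$, we also have
$$\int e^{-\theta\zeta/2}dx=N\int e^{-\beta N\zeta_V/2}dx\le CN.\tag{4.2}$$

Define
$$u_i=\sum_{j\ne i}g(\cdot-x_j)-U^\nu .$$
As a function of $x_i$ alone, $H$ equals $(u_i+\zeta)(x_i)$ plus a constant.

The function $u_i$ is the potential of a total charge $-1$, so $u_i\sim-g$ at infinity. It therefore attains its infimum. It is superharmonic outside $S$, so by the minimum principle the infimum is attained on $S$, where $\zeta=0$. Thus $\min(u_i+\zeta)=\min u_i$, and the best move of particle $i$ lowers $H$ by exactly
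$$e_i(X)=u_i(x_i)+\zeta(x_i)-\min u_i\ \ge\ \zeta(x_i).\tag{4.3}$$

For $r>0$ we have
$$u_i(x_i)-u_i*\eta_r(x_i)=\sum_{j\ne i}(g-g_r)(x_i-x_j)-(g-g_r)*\nu(x_i),$$
and $0\le(g-g_r)*\nu\le Cr^2$. Since $u_i*\eta_r\ge\min u_i$ and $u_i(x_i)\le\min u_i+e_i$, this gives
$$\sum_{j\ne i}(g-g_r)(x_i-x_j)\le e_i+Cr^2,\tag{4.4}$$
$$u_i*\eta_r(x_i)\le\min u_i+e_i+Cr^2.\tag{4.5}$$

For $\lambda\ge1$, call $X$ **$\lambda$-stable** if $e_i(X)\le\lambda^2$ for all $i$.

**Lemma 5.** *Let $X$ be $\lambda$-stable, and let $v=g_\lambda*(\mu_X-\nu)$. Then:*

*(a) $\rho(x_i)\le C\lambda$ for all $i$;*

*(b) every ball of radius $\lambda$ contains at most $C\lambda^d$ points of $X$;*

*(c) $|v(x)-v(z)|\le C\lambda^2+\omega_\lambda(x-z)$ for all $x,z\in\mathbb R^d$.*

*Proof.* Part (a) follows from (4.3), and part (b) from (4.4) with $r=4\lambda$.

For (c), fix $z$ and put $w=v+g_\lambda(\cdot-z)$. By (4.5), $u_i*\eta_\lambda(x_i)\le u_i*\eta_\lambda(z)+C\lambda^2$. Since $u_i*\eta_\lambda=v-g_\lambda(\cdot-x_i)$, this says that
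$$w(x_i)\le w(z)+C\lambda^2\qquad\text{for all }i.$$

The function $w$ is continuous and is the potential of a total charge $+1$. So $w\sim g$ at infinity, and $w$ attains its supremum. It is subharmonic outside the balls $B(a,\lambda)$, $a\in\{z,x_1,\dots,x_N\}$. Hence the maximum is attained in one of these balls, with centre $a$, say.

By (b), $|\Delta w|\le C$. Applying (2.2) to $\max w-w$ gives
$$\max w\le w(a)+C\lambda^2\le w(z)+C\lambda^2 .$$
Thus $v(x)-v(z)\le C\lambda^2+\omega_\lambda(x-z)$ for all $x$. Exchanging $x$ and $z$ proves (c). ∎

## 5. Greedy relaxation

For $I\subset\{1,\dots,N\}$, the largest energy gain obtainable by moving the particles in $I$ is
$$\Gamma_I(X)=H(X)-\min\{H(Y):y_i=x_i\text{ for all }i\notin I\}.$$

Given $X$, choose an integer $J\ge0$ such that $X$ is $2^J$-stable, and put $Y^J=X$. For $j=J-1,\dots,0$, construct $Y^j$ from $Y^{j+1}$ as follows: as long as some particle has $e_i>4^j$, perform its best move. This stops because $H$ is bounded below. The resulting configuration $Y^j=(y^j_i)_i$ is $2^j$-stable.

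Let $I_j$ be the set of labels moved at least once between $X$ and $Y^j$. Thus $\emptyset=I_J\subset\dots\subset I_0$. Define
$$\ell_i=\min\{2^j:0\le j\le J,\ i\notin I_j\},\qquad\text{so that}\qquad I_j=\{i:\ell_i>2^j\}.$$
If $\ell_i>1$, the first move of particle $i$ gains more than $\ell_i^2/4$. Every move lowers $H$, so
$$\sum_{i\in I_j}\ell_i^2\le4\big(H(X)-H(Y^j)\big)\le4\,\Gamma_{I_j}(X)\qquad(0\le j\le J).\tag{5.1}$$
Write $\|\ell\|_p=(\sum_i\ell_i^p)^{1/p}$ and $\|\ell\|_\infty=\max_i\ell_i$.

**Proposition 6.** *We have $W_1(\mu_X,\nu)\le C\sqrt N\|\ell\|_2$. Under (A2),*
$$W_p(\mu_X,\nu)\le C\|\ell\|_p\qquad\text{for all }p\in[2,\infty].$$

*Proof.* Smear each particle at its own scale:
$$m=\sum_i\eta_{\ell_i}(\cdot-x_i),\qquad F=\nabla U^{m-\nu}.$$
Clearly $W_p(\mu_X,m)\le\|\ell\|_p$ for all $p\ge1$. If $\ell_i=2^j$, then $x_i=y_i^j$, so $\rho(x_i)\le C\ell_i$ by Lemma 5(a). Hence $\|\rho\|_{L^p(m)}\le C\|\ell\|_p$.

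It suffices to prove that
$$\|F\|_p\le C\|\ell\|_p\qquad(2\le p<\infty).\tag{5.2}$$
Indeed, the first assertion then follows from (2.5) with $R=CL$ and from $\|\ell\|_1\le\sqrt N\|\ell\|_2$. The second follows from Proposition 4 for finite $p$, and by letting $p\to\infty$ for $p=\infty$.

*Step 1: decomposition into scales.* Put $\sigma_0^+=\eta_1*\mu_{Y^0}$ and $\sigma_0^-=\nu$. For $1\le j\le J$ put
$$\sigma_j^+=\sum_{i\in I_{j-1}}\eta_{2^j}(\cdot-y_i^j),\qquad\sigma_j^-=\sum_{i\in I_{j-1}}\eta_{2^{j-1}}(\cdot-y_i^{j-1}).$$
Both $\sigma_j^+$ and $\sigma_j^-$ have mass $k_j=\#\{i:\ell_i\ge2^j\}$. By Lemma 5, they have density at most $C$ and are supported in $B_{C2^jL}$.

Let $\sigma_j=\sigma_j^+-\sigma_j^-$ and $F_j=\nabla U^{\sigma_j}$. The contributions of each particle telescope, so $m-\nu=\sum_j\sigma_j$ and $F=\sum_jF_j$.

Let $v_j=g_{2^j}*(\mu_{Y^j}-\nu)$. Then $v_0-U^{\sigma_0}=(g-g_1)*\nu$ is bounded by $C$. For $j\ge1$,
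$$v_j-v_{j-1}-U^{\sigma_j}=(g_{2^j}-g_{2^{j-1}})*\Big(\sum_{i\notin I_{j-1}}\delta_{x_i}-\nu\Big).$$
The kernel here is supported in $B_{2^j}$ and bounded by $C2^{j(2-d)}$, and the points in the sum belong to $Y^j$. By Lemma 5(b), the right side is $O(4^j)$. Lemma 5(c) and (2.3) now give
$$|U^{\sigma_j}(x)-U^{\sigma_j}(z)|\le C4^j+2\log(1+|x-z|)\qquad(0\le j\le J).\tag{5.3}$$
The interior gradient estimate $|\nabla U(x)|\le Cr^{-1}\mathrm{osc}_{B(x,r)}U+Cr\|\Delta U\|_\infty$, with $r=2^j$, yields a constant $A_0=A_0(d,V)$ such that
$$\|F_j\|_\infty\le A_02^j.\tag{5.4}$$

*Step 2: $L^2$ bounds.* Indices $l$ with $k_l=0$ have $F_l=0$ and are omitted below. Let $j\le l$. Integrate (5.3) against an optimal $W_1$ coupling of $\sigma_l^+$ and $\sigma_l^-$. By (2.4) and Jensen's inequality,
$$\Big|\int F_j\cdot F_l\Big|\le Ck_l\Big[4^j+\log\Big(1+\frac{W_1(\sigma_l^+,\sigma_l^-)}{k_l}\Big)\Big].$$
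By (2.5), $W_1(\sigma_l^+,\sigma_l^-)\le C2^{ld/2}\sqrt N\|F_l\|_2$. Put $\Lambda_l=\log(eN/k_l)\ge1$ and $\xi_l=\|F_l\|_2/\sqrt{k_l}$. Then
$$\Big|\int F_j\cdot F_l\Big|\le Ck_l\big[4^j+l+\Lambda_l+\log(1+\xi_l)\big].$$
Taking $j=l$ gives $\xi_l^2\le C(4^l+\Lambda_l+\xi_l)$. Hence $\xi_l^2\le C(4^l+\Lambda_l)$ and $\log(1+\xi_l)\le C(l+\Lambda_l)$. Therefore
$$\sum_{j\le l}\Big|\int F_j\cdot F_l\Big|\le Ca_l,\qquad a_l:=k_l\big(4^l+(l+1)\Lambda_l\big).$$
In particular, the tails $G_j=\sum_{l\ge j}F_l$ satisfy
$$\|G_j\|_2^2\le C\sum_{l\ge j}a_l.\tag{5.5}$$

*Step 3: interpolation.* Define weights $\gamma_j\ge0$ by $\sum_{j=0}^n\gamma_j=2^{n(p-2)}$ for all $n\ge0$. At a given point, let $n\ge0$ be the least integer with $|F|\le A_02^{n+2}$. By (5.4), $|F-G_j|\le A_02^j$, and $G_0=F$. So $|G_j|\ge|F|/2$ for all $j\le n$, and
$$|F|^p\le(4A_0)^{p-2}\,2^{n(p-2)}|F|^2\le4(4A_0)^{p-2}\sum_j\gamma_j|G_j|^2 .$$
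Integrating and using (5.5), we obtain
$$\|F\|_p^p\le C^p\sum_l2^{l(p-2)}a_l .$$
The inequality $\log(ey)\le y$, with $y=N/(k_l2^{lp})$, gives $k_l\Lambda_l\le lp\,k_l+N2^{-lp}$. Thus
$$2^{l(p-2)}a_l\le Cp\,k_l2^{lp}+(l+1)4^{-l}N .$$
Finally, $\sum_lk_l2^{lp}\le2\|\ell\|_p^p$ and $N\le\|\ell\|_p^p$. Since $p^{1/p}$ is bounded, (5.2) follows. ∎

If $Y$ minimizes $H$, we may take $J=0$. So under (A2),
$$W_\infty(\mu_Y,\nu)\le C\quad\text{for every minimizer }Y\text{ of }H.\tag{5.6}$$

## 6. Proof of Theorem 1

**Lemma 7.** *There is $A=A(d,V)\ge1$ such that, for every $t\ge0$, the event*
$$\mathcal G_t=\Big\{\Gamma_I\le\frac{2t}\theta+A|I|\Big(1+\frac1\theta\log\frac{eN}{|I|}\Big)\ \text{ for all }I\ne\emptyset\Big\}$$
*has probability at least $1-e^{-t}$.*

*Proof.* Fix $I$ with $|I|=k$, and condition on the particles outside $I$. The conditional density of $x_I=(x_i)_{i\in I}$ is proportional to $e^{-\theta\Gamma_I}$, so
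$$\mathbb E\big[e^{\theta\Gamma_I/2}\,\big|\,x_{I^c}\big]=\frac{\int e^{-\theta\Gamma_I/2}\,dx_I}{\int e^{-\theta\Gamma_I}\,dx_I}.$$

Perform the best move of each particle of $I$ in turn. By (4.3), this shows that $\Gamma_I\ge\sum_{i\in I}\zeta(x_i)$. By (4.2), the numerator is at most $(CN)^k$.

For the denominator, let $Y$ minimize $H$ with the particles outside $I$ fixed. Then $e_i(Y)=0$ for $i\in I$. By (4.3), these points $y_i$ lie in $K$. By (4.4) with $r=1$, their mutual distances exceed $2a$, for some $a=a(d,V)\in(0,1]$.

Average $H$ over the box $\prod_{i\in I}B(y_i,a)$. The pair terms do not increase, since $g$ is superharmonic. Each term $Q(y_i)$ increases by at most $C$, by (2.1), since $|\Delta Q|\le C$ within distance $1$ of $K$. So the mean of $\Gamma_I$ on the box is at most $Ck$.

Permuting the labels in $I$ gives $k!$ disjoint boxes with this property. By Jensen's inequality, the denominator is at least $k!\,|B_a|^ke^{-C\theta k}$. Using $k!\ge(k/e)^k$, we obtain
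$$\mathbb E\,e^{\theta\Gamma_I/2}\le\exp\big(Ck(\theta+\log(eN/k))\big).$$

There are at most $(eN/k)^k$ sets of size $k$. For $A$ large, Markov's inequality and a union bound give $\mathbb P(\mathcal G_t^c)\le e^{-t}\sum_{k\ge1}2^{-k}= e^{-t}$. ∎

*Proof of Theorem 1.* Let $X\in\mathcal G_t$, and relabel the particles so that $\ell_1\ge\dots\ge\ell_N$. Put
$$b_k=4A\big(1+\theta^{-1}\log(eN/k)\big),$$
which decreases in $k$. Let $k$ be the largest index with $\ell_k^2>2b_k$, and put $k=0$ if there is none.

Suppose $k\ge1$. Then $\ell_k>1$. Also $\ell_{k+1}<\ell_k$ if $k<N$, by maximality of $k$. So $\{1,\dots,k\}$ is one of the sets $I_j$, and (5.1) gives
$$\sum_{i\le k}\ell_i^2\le\frac{8t}\theta+kb_k\le\frac{8t}\theta+\frac12\sum_{i\le k}\ell_i^2 .$$
In all cases, therefore,
$$\sum_{i\le k}\ell_i^2\le\frac{16t}\theta,\qquad\ell_i^2\le2b_i\ \text{ for }i>k .$$

Using either $\log y\le py^{1/p}$ or $\log(eN/i)\le C\log N$, we have
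$$\sum_{i\le N}\big(\log(eN/i)\big)^{p/2}\le C^pN\min(p,\log N)^{p/2}.$$
Since $\|\cdot\|_p\le\|\cdot\|_2$ for sequences when $p\ge2$, it follows that for all $p\in[2,\infty]$,
$$\|\ell\|_p\le4\sqrt{t/\theta}+CN^{1/p}\Big(1+\sqrt{\min(p,\log N)/\theta}\Big).$$

Combine this with Proposition 6, (4.1) and $\theta L^2=\beta N$. This proves the theorem for $p\ge2$, and for $p=1$ without (A2). For $1<p<2$, use $W_p\le W_2$ for probability measures, and $\varepsilon_2\le\sqrt2\,\varepsilon_p$. The tail bound follows by taking $t=c\beta N^{\alpha_p}r^2$. ∎

## 7. Proof of Theorem 2

Here $K=S$. By (A3), $|\Delta\zeta|\le C$, so (2.2) gives
$$\zeta\le C\rho^2.\tag{7.1}$$
Since $e_i=\Gamma_{\{i\}}$, every $X\in\mathcal G_t$ satisfies
$$\max_ie_i\le C\big(1+(t+\log N)/\theta\big).\tag{7.2}$$

### Part (a)

The measure $\mu_V$ has bounded density. So, in the original coordinates, the $N$ balls of radius $cN^{-1/d}$ around the particles carry at most half of its mass. The other half must travel at least $cN^{-1/d}$.

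### Part (b) for $p\le2$: translating the gas

We work in the original coordinates. Choose a unit vector $n$ such that $\int x\cdot n\,d(\hat\mu_N-\mu_V)\ge0$ with probability at least $1/2$. This is possible because $n$ can be replaced by $-n$.

Let $\mathbb P_\pm$ be the law of the gas translated by $\pm rn$. The event $\mathcal A=\{W_1(\hat\mu_N,\mu_V)\ge r\}$ has $\mathbb P_+(\mathcal A)\ge1/2$. The pair interaction is translation invariant, so the relative entropies satisfy
$$\mathrm{Ent}(\mathbb P_+|\mathbb P)+\mathrm{Ent}(\mathbb P_-|\mathbb P)=\frac{\beta N}2\sum_i\mathbb E\big[V(x_i+rn)+V(x_i-rn)-2V(x_i)\big]\le C\beta N^2r^2 .$$
Both entropies are nonnegative. The standard inequality
$$\mathbb P_+(\mathcal A)\log\frac1{\mathbb P(\mathcal A)}\le\mathrm{Ent}(\mathbb P_+|\mathbb P)+\log2$$
now gives $\mathbb P(\mathcal A)\ge\frac14e^{-C\beta N^2r^2}$. Since $\beta N^2\varepsilon_p^2\ge1$ and $W_p\ge W_1$, the claim follows.

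### Part (b) for $p>2$: one outlier

We return to the dilated coordinates. Let $s\ge C_1(1+\sqrt{\log N/\theta})$. By (7.2) and the proof of Theorem 1, we can choose $C_1\ge1$ so that every $X\in\mathcal G_1$ is $s$-stable and has $W_\infty(\mu_X,\nu)\le s$.

Fix $z$ with $\rho(z)=2s$. If $X\in\mathcal G_1$, some particle $x_i$ lies in $B(z,3s)$. Lemma 5(c) with $\lambda=s$ gives
$$u_i*\eta_s(z)-u_i*\eta_s(x_i)=v(z)-v(x_i)+\omega_s(z-x_i)\le Cs^2 .$$
Together with (4.5) and (7.1), this shows that $\mathcal G_1\subset\bigcup_i\mathcal A_i$, where
$$\mathcal A_i=\big\{(u_i+\zeta)*\eta_s(z)\le\min u_i+C_2s^2\big\}.$$
By exchangeability, $\mathbb P(\mathcal A_1)\ge1/(2N)$. The event $\mathcal A_1$ depends only on $x_2,\dots,x_N$. On it, Jensen's inequality and (4.2) give
$$\mathbb P\big(x_1\in B(z,s)\,\big|\,x_2,\dots,x_N\big)\ge\frac{|B_s|\,e^{-C_2\theta s^2}}{\int e^{-\theta\zeta}}\ge\frac cN\,e^{-C_2\theta s^2}.$$
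Since $\theta s^2\ge\log N$, we conclude that $\mathbb P(\rho(x_1)\ge s)\ge e^{-C\theta s^2}$. On this event, $W_p(\mu_X,\nu)\ge s$.

Given $r\ge\varepsilon_p$, take $s=C_1LN^{1/p}r$. This choice is admissible because $N^{2/p}\min(p,\log N)\ge\log N$. It gives $\theta s^2=C_1^2\beta N^{\alpha_p}r^2$, and (4.1) proves the claim.

### Part (c)

Now $d=2$ and $\theta=\beta$ is fixed. Put $s=\kappa\sqrt{\log N}$, with $\kappa\in(0,1]$ to be chosen, and take $N$ large. Constants may depend on $\beta$, but not on $\kappa$. Fix an integer $M$ with $\beta(M-4)\ge3$.

Let $T=\{s<\rho<2s\}$. The set $S$ contains a disc of radius $c\sqrt N$. Every horizontal line through this disc meets $T$ in length at least $s$, because $\rho$ is 1-Lipschitz. Hence $|T|\ge cs\sqrt N$.

*Step 1: a peak function.* Fix $z\in T$ and a minimizer $Y$ of $H$. This configuration is $s$-stable, and its points lie in $S$. By (5.6) and (A2), for large $N$ at least $M$ of them, say $y_1,\dots,y_M$, lie in $B(z,3s)$. Put
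$$h=\sum_{j>M}g(\cdot-y_j)-U^\nu .$$
Then $h\ge h*\eta_s-Cs^2$ everywhere. Also $h(z)=h*\eta_s(z)$, because $h$ is harmonic outside $S$. Finally,
$$h*\eta_s=g_s*(\mu_Y-\nu)-\sum_{j\le M}g_s(\cdot-y_j).$$
Lemma 5(c) and (2.3) therefore give
$$h(x)-h(z)\ge(M-1)\log(1+|x-z|/s)-Cs^2\qquad(x\in\mathbb R^2).\tag{7.3}$$

*Step 2: some particle can be moved to $z$ cheaply.* Let
$$X\in\mathcal A:=\mathcal G_{\log N}\cap\{\max_i\rho(x_i)\le s\}.$$
Identify $\mathbb R^2$ with $\mathbb C$. The polynomial $P(x)=\prod_{j>M}(x-y_j)$ has degree less than $N$, so
$$P(z)=\sum_iP(x_i)\prod_{j\ne i}\frac{z-x_j}{x_i-x_j}.$$
Taking absolute values gives
$$1\le\sum_ie^{h(z)-h(x_i)}\,e^{u_i(x_i)-u_i(z)} .$$
Let $X^{i,z}$ be $X$ with $x_i$ replaced by $z$, and put $w_i=(1+|x_i-z|/s)^{-1}$. By (7.3), (7.1) and $\zeta\ge0$,
$$1\le e^{Cs^2}\sum_iw_i^{M-1}e^{H(X)-H(X^{i,z})}.$$

By (7.2), $X$ is $\lambda$-stable with $\lambda=C\sqrt{\log N}\ge s$. Lemma 5(b) then gives $\sum_iw_i^3\le C\log N$. So some index $i$ satisfies
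$$w_i^{M-4}e^{H(X)-H(X^{i,z})}\ge(Ce^{Cs^2}\log N)^{-1}.$$
Raising this to the power $\beta$ yields
$$e^{-\beta H(X)}\le(Ce^{Cs^2}\log N)^\beta\sum_iw_i^3\,e^{-\beta H(X^{i,z})}.\tag{7.4}$$

*Step 3: integration.* Integrate (7.4) over $z\in T$ and $X\in\mathcal A$. In the $i$-th term, the variable $x_i$ appears only in $w_i^3$, and $\int_{\mathbb R^2} w_i^3\,dx_i\le Cs^2$. The remaining variables form the configuration $X^{i,z}$, in which particle $i$ is the only one with $\rho>s$. These sets of configurations are disjoint for different $i$. Dividing by the partition function gives
$$|T|\,\mathbb P(\mathcal A)\le Cs^2\big(CN^{C\kappa^2}\log N\big)^\beta .$$
Choose $\kappa$ so that the exponent $C\beta\kappa^2$ is at most $1/4$. Since $|T|\ge cs\sqrt N$, we get $\mathbb P(\mathcal A)\to0$. Also $\mathbb P(\mathcal G_{\log N})\to1$. So $\max_i\rho(x_i)>\kappa\sqrt{\log N}$ with probability tending to one. Dividing by $L=\sqrt N$ proves (c). ∎

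## References

[Am] Y. Ameur, *A localization theorem for the planar Coulomb gas in an external field*, Electron. J. Probab. 26 (2021).

[AS] S. Armstrong, S. Serfaty, *Local laws and rigidity for Coulomb gases at any temperature*, Ann. Probab. 49 (2021).

[BDG] R. Butez, S. Dallaporta, D. García-Zelada, *On the Wasserstein distance between a hyperuniform point process and its mean*, arXiv:2404.09549.

[Ch] D. Chafaï, *An optimal Poincaré inequality for the complex Ginibre log-gas*, arXiv:2608.19358.

[CHM] D. Chafaï, A. Hardy, M. Maïda, *Concentration for Coulomb gases and Coulomb transport inequalities*, J. Funct. Anal. 275 (2018); arXiv:1610.00980.

[GA] P. García Arias, *Quantitative equidistribution of eigenvalues of Random Normal Matrices in the Wasserstein distance*, arXiv:2603.18313.

[GZ] D. García-Zelada, *Concentration for Coulomb gases on compact manifolds*, Electron. Commun. Probab. 24 (2019).

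[HL] M. Huesmann, T. Leblé, *The link between hyperuniformity, Coulomb energy, and Wasserstein distance to Lebesgue for two-dimensional point processes*, arXiv:2404.18588.

[Ja] J. Jalowy, *The Wasserstein distance to the circular law*, arXiv:2111.03595.

[Le] M. Ledoux, *On optimal matching of Gaussian samples*, J. Math. Sci. 238 (2019).

[Pe] R. Peyre, *Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance*, ESAIM Control Optim. Calc. Var. 24 (2018).

[PG] D. Padilla-Garza, *Concentration inequality around the thermal equilibrium measure of Coulomb gases*, arXiv:2010.00194.

[Pr] M. Prod'homme, *Contributions au problème du transport optimal et à sa régularité*, PhD thesis, 2021.

[Ri] B. Rider, *A limit theorem at the edge of a non-Hermitian random matrix ensemble*, J. Phys. A 36 (2003).

[Ro] M. Rosenzweig, *Uniform logarithmic Sobolev inequalities for the 2D Coulomb gas at the diffusive temperature scale*, arXiv:2608.24863.

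[RS] N. Rougerie, S. Serfaty, *Higher-dimensional Coulomb gases and renormalized energy functionals*, Comm. Pure Appl. Math. 69 (2016).

[Se] S. Serfaty, *Coulomb Gases and Ginzburg–Landau Vortices*, EMS, 2015.

[SS] E. Sandier, S. Serfaty, *2D Coulomb gases and the renormalized energy*, Ann. Probab. 43 (2015).

[ST] M. Sodin, B. Tsirelson, *Uniformly spread measures and vector fields*, J. Math. Sci. 165 (2010).

[Th] E. Thoma, *A maximum principle for the Coulomb gas: microscopic density bounds, confinement estimates, and high temperature limits*, arXiv:2501.02733.
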